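\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1}\nopagebreak[4]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\geod}{\mathbf{g}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Weil-Petersson geodesics in all topological types:
bounded speed and unbounded topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
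\maketitle

\begin{abstract}
We prove that the velocity of the Weil-Petersson geodesic from $X$ to $Y$
is bounded pointwise by $C(e^{d_T(X,Y)}-1)$, where $d_T$ is the
Teichm\"uller distance. The constant $C$ is absolute, and the order of
growth is sharp. The proof extends the convexity of length from closed
curves to shears of ideal quadrilaterals. As an application, we extend
Wolpert's theorem on the existence of geodesics to every hyperbolic Riemann
surface. In particular, any two points of the universal Teichm\"uller space
are joined by a Weil-Petersson geodesic, even when their Weil-Petersson
distance is infinite.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wolpert proved that any two points in the Teichm\"uller space of a
finite-area surface $S$ are joined by a unique Weil-Petersson geodesic
\cite{Wol1}. Brock, Masur and Minsky determined when such geodesics stay in
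the thick part, and showed that thick geodesics fellow travel Teichm\"uller
geodesics \cite{BMM}. Both works rely on the convexity of lengths of closed
curves and on compactness in a fixed finite-dimensional space, and the
constants in \cite{BMM} depend on $S$. Our goal is to control the hyperbolic
structures along a Weil-Petersson geodesic at every point of the surface,
with no reference to its topology, area or injectivity radius.

The difficulty is that the Weil-Petersson metric is an $L^2$ metric. On a
surface of large area, a geodesic can distort a small region violently at a
negligible cost in energy. If that region lies in a large embedded disk,
the lengths of closed curves change only by factors close to $1$.

The main result of this paper says that a geodesic can do this only if its
endpoints force it to. We represent the velocity $\dot\geod(t)$ by a
harmonic Beltrami differential, and write $\|\dot\geod(t)\|_\infty$ for its
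supremum norm. The Teichm\"uller distance is $d_T=\frac12\log K$, where $K$
is the least quasiconformal dilatation.

\begin{theorem}{\sc (Bounded Distance, Bounded Speed)}\label{main}
There is an absolute constant $C$ so that for every hyperbolic surface $S$,
every Weil-Petersson geodesic $\geod\colon[0,1]\to\Teich(S)$ from $X$ to $Y$
satisfies
$$\sup_t\|\dot\geod(t)\|_\infty\le C\bigl(e^{d_T(X,Y)}-1\bigr).$$
\end{theorem}

The order of growth cannot be improved, even on the once-punctured torus
(\S\ref{nearby}). Integrating in $t$, we obtain a bounded geometry theorem
for segments that is uniform over all moduli spaces.

\begin{corollary}{\sc (Uniform Bounded Geometry)}\label{thick}
If $d_T(X,Y)\le r$, then every surface on a Weil-Petersson geodesic from
$X$ to $Y$ is $L$-bi-Lipschitz to $X$, where $L=\exp(C(e^r-1))$. In
particular, if $X$ is $\epsilon$-thick, the geodesic is $\epsilon/L$-thick.
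\end{corollary}

\head{The case of infinite area.}
When $S$ has infinite area, $\Teich(S)$ is a Banach manifold on which the
Weil-Petersson norm is in general infinite. The geodesic {\em equation}
nevertheless makes sense for any bounded velocity, since it can be written
on the universal cover (Definition~\ref{geodesic}). This is the sense in
which Theorem~\ref{main} holds for all $S$. Wolpert's existence theorem
survives in this generality.

\begin{theorem}{\sc (Existence of Geodesics)}\label{existence}
For every hyperbolic Riemann surface $S$, any two points of $\Teich(S)$ are
joined by a Weil-Petersson geodesic. In particular, the identity can be
joined to any quasisymmetric homeomorphism of the circle by a Weil-Petersson
geodesic in the universal Teichm\"uller space.
\end{theorem}

Takhtajan and Teo gave the universal Teichm\"uller space the structure of a
negatively curved Hilbert manifold with uncountably many components
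\cite{TT}. Geodesics within one component have been studied by Gay-Balmaz
and Ratiu \cite{GR}, and for smooth data by Preston and Washabaugh
\cite{PW}. Theorem~\ref{existence} joins points in {\em different}
components, where there is no finite energy to minimize. In this respect it
is analogous to Markovic's existence theorem for quasiconformal harmonic
extensions \cite{Mar}, although the proofs are unrelated. We do not prove
that the geodesic is unique when the area is infinite.

\head{Convexity and locality.}
Our substitute for the length of a closed curve is the {\em shear}, or
logarithmic cross-ratio, of an ideal quadrilateral in the universal cover.

\begin{theorem}{\sc (Convexity of Shears)}\label{shears}
Along a Weil-Petersson geodesic $\geod\colon[0,1]\to\Teich(S)$ from $X$ to
$Y$, the shear $d(t)$ of any ideal quadrilateral satisfies
$$|d(t)|\le(1-t)|d(0)|+t|d(1)|+C\bigl(e^{d_T(X,Y)}-1\bigr),$$
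with $C$ absolute.
\end{theorem}

Moving one vertex by high powers of a deck transformation makes the error
negligible, and returns the convexity of length. The infinite-area case of
Theorem~\ref{main} also has a consequence for closed surfaces: a geodesic
barely moves in a region where its endpoints agree, regardless of what
happens elsewhere.

\begin{theorem}{\sc (Locality)}\label{locality}
Given $K\ge1$ and $\epsilon>0$ there is an $R$ with the following property.
Suppose $Y\in\Teich(S)$ is represented by a $K$-quasiconformal map on $X$
whose dilatation is at most $K_0\le K$ on the ball of radius $R$ about
$p\in X$. Then every Weil-Petersson geodesic
$\geod\colon[0,1]\to\Teich(S)$ from $X$ to $Y$ satisfies
$$|\dot\geod(t)|(p)\le C\bigl(\sqrt{K_0}-1\bigr)+\epsilon
\quad\text{for all }t,$$
where $C$ is the constant of Theorem~\ref{main}.
\end{theorem}

Here $p$ is carried along by the horizontal lift described in
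\S\ref{prelim}.

\head{Remark:}
Pointwise bounds on harmonic Beltrami differentials in terms of the
Weil-Petersson norm and the injectivity radius are due to Teo \cite{Teo} and
Bridgeman and Wu \cite{BW}, among others. Together with Linch's comparison
of the two metrics \cite{Li}, they bound $\|\dot\geod(t)\|_\infty$ in terms
of $d_T(X,Y)$, the area of $S$ and the systole of $\geod(t)$.
Theorem~\ref{main} removes the last two quantities. Our calculation in
Proposition~\ref{potential} is a pointwise version of Wolf's formula for the
Hessian of length \cite{Wf}, and of Wolpert's theorem that the square root
of length is convex \cite{Wol2}.

\head{Plan of the paper.}
Section~\ref{prelim} sets up the geodesic equation and collects the
classical facts we need. In Section~\ref{convex} we follow a single
geodesic of the universal cover through time, and show that the action of a
point moving along it is a uniformly convex functional. This gives
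convexity of shears up to an error proportional to the speed.
Section~\ref{speed} proves Theorem~\ref{main}. We show that a burst of speed
forces a nearby shear to grow quadratically in one direction of time, and
we use the earthquake theorem to choose a shear that is bounded at one
endpoint. Section~\ref{limits} deduces Theorems~\ref{existence}
and~\ref{locality} by taking geometric limits.

\section{Preliminaries}\label{prelim}

Surfaces are oriented and connected, and hyperbolic metrics are complete.
The letters $C$ and $c$ denote positive absolute constants that may change
from line to line. We write $x^+=\max(x,0)$. Our references for
quasiconformal maps are \cite{Ah,Le}.

\head{Teichm\"uller space.}
Let $S=\HH/\Gamma$. A point of $\Teich(S)$ is a class of $\Gamma$-invariant
Beltrami coefficients $\mu$ on the upper half-plane $\HH$ with
$\|\mu\|_\infty<1$. Two coefficients are equivalent if the corresponding
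quasiconformal self-maps of $\HH$ fixing $0,1,\infty$ agree on
$\partial\HH$. The universal Teichm\"uller space is $\Teich(\HH)$. The
inclusion $\Teich(S)\subset\Teich(\HH)$ does not increase $d_T$.

On bounded functions let $D=2(2-\Delta)^{-1}$, so that $Du$ is the unique
bounded solution of $(2-\Delta)f=2u$. On $\HH$ this is convolution with a
positive radial kernel of total mass $1$.

\head{The geodesic equation.}
Given a smooth family $g_t$ of hyperbolic metrics on $S$, put
$$k=\tfrac12\partial_tg,\qquad B=g^{-1}k.$$
The family is {\em horizontal} if $B$ is trace-free and divergence-free.
Equivalently, $k=\re(\varphi\,dz^2)$ with $\varphi$ holomorphic. In this
case the area form is constant in $t$ and $\nabla k$ is totally symmetric.
The eigenvalues of $B$ are $\pm a$, where $a=|\dot\geod|$ is the modulus of
the harmonic Beltrami differential tangent to the family. We set
$$f=D(a^2),$$
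and write $(\nabla^2f)_0$ for the trace-free part of the Hessian of $f$.

\begin{definition}\label{geodesic}
A {\em Weil-Petersson geodesic} on a compact interval is a horizontal family
$g_t$ for which $M=\sup_{S,t}a$ is finite and
\begin{equation}\label{equation}
\partial_tB=-(\nabla^2f)_0.
\end{equation}
We call $M$ its {\em speed}. We write $\geod(t)\in\Teich(S)$ for the class
of $g_t$.
\end{definition}

The definition is preserved by passing to covers and by affine changes of
time, including reversal. The identity map $(S,g_s)\to(S,g_t)$ is
$e^{M|t-s|}$-bi-Lipschitz, so Corollary~\ref{thick} follows from
Theorem~\ref{main}.

We check that for finite area this is the usual notion (compare
\cite[\S3.6]{Yam}). Smooth paths in $\Teich(S)$ have horizontal lifts, and
the Weil-Petersson energy is $\iint a^2\,dA\,dt$ up to a constant factor
\cite{Tr}. Vary a horizontal path, fixing its ends, so that
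$U=\frac12g^{-1}\partial_\epsilon g$ is trace-free and divergence-free. The
non-horizontal part of the velocity is $O(\epsilon)$ and does not affect the
energy to first order. Since $a^2=\frac12\tr B^2$ and
$\partial_\epsilon B-\partial_tU=2[B,U]$, the first variation of energy is
$-\iint\tr(U\,\partial_tB)\,dA\,dt$. Thus the path is a geodesic exactly
when $\partial_tB$ is orthogonal to every such $U$. Differentiating
$\Div B=0$ in time gives $\Div\partial_tB=\nabla(a^2)$, while
$$\Div(\nabla^2f)_0=\tfrac12\nabla(\Delta f-2f)=-\nabla(a^2).$$
So $\partial_tB+(\nabla^2f)_0$ is trace-free and divergence-free. Integration
by parts shows that $(\nabla^2f)_0$ is orthogonal to every $U$. Hence the
geodesic condition is (\ref{equation}).

By lifting, it suffices to prove Theorems~\ref{main}, \ref{shears}
and~\ref{locality} for $S=\HH$. We work there until Section~\ref{limits}.

\head{Derivative bounds and compactness.}
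Cauchy's estimates and interior elliptic estimates give
$|\nabla^jB|\le C_jM$ and $|\nabla^jf|\le C_jM^2$. In particular
\begin{equation}\label{acceleration}
|\partial_tB|\le CM^2.
\end{equation}
Differentiating (\ref{equation}) and the equation for $f$, we bound all
space and time derivatives of $B$ and $f$ in terms of $M$. The mean value
inequality for $\varphi$ and the positivity of the kernel of $D$ give, for
each $r$, a constant $C_r$ with
\begin{equation}\label{mean}
a(y)^2\le C_r\,f(x)\qquad\text{whenever }\dist(x,y)\le r.
\end{equation}

Suppose a geodesic is defined on $[0,1]$ and $g_0$ is the standard metric on
$\HH$. Its {\em boundary map} is the boundary value of the
orientation-preserving isometry $(\HH,g_1)\to\HH$ fixing $0,1,\infty$.

\begin{lemma}\label{compact}
A sequence of such geodesics with uniformly bounded speeds has a subsequence
converging smoothly on compact sets to a Weil-Petersson geodesic. The
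boundary maps converge to the boundary map of the limit.
\end{lemma}

\begin{proof}
The derivative bounds give a smooth limit. The limit of the functions $f$ is
a bounded solution of $(2-\Delta)f=2a^2$, so it is $D(a^2)$. The Beltrami
coefficients of the metrics $g_1$ converge pointwise, with norms bounded
away from $1$, so the normalized quasiconformal maps converge.
\end{proof}

\head{Shears and feet.}
The metrics $g_t$ share a circle at infinity. An ordered pair of ideal
points $\gamma$ determines an oriented $g_t$-geodesic $\gamma_t$ for each
$t$. The {\em foot} of a third ideal point $\xi$ is its orthogonal
projection $z(t)$ to $\gamma_t$.

Let $F_t\colon(\HH,g_t)\to\HH$ be the orientation-preserving isometry that
sends $\gamma$ to $(0,\infty)$ and $\xi$ to $\pm1$. Then
$z(t)=F_t^{-1}(i)$. By the Ahlfors-Bers theorem $F_t$ depends smoothly on
$t$. Its derivative at $z(t)$ is the integral of the Beltrami differential
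against a fixed integrable kernel \cite[Ch.~V]{Ah}. So there is a fixed
finite measure $\omega$ on $\HH$ with
\begin{equation}\label{foot}
|z'(t)|_{g_t}\le\int_\HH a\circ F_t^{-1}\,d\omega\le CM.
\end{equation}

An ideal quadrilateral with diagonal $\gamma$ is given by ideal points
$\xi_+$ to the right of $\gamma$ and $\xi_-$ to its left. Its {\em shear}
$d(t)$ is the signed distance along $\gamma_t$ from the foot of $\xi_-$ to
the foot of $\xi_+$. When $\gamma=(0,\infty)$ in the standard metric, this
is $\log|\xi_+/\xi_-|$.

The conformal modulus of a quadrilateral, for the appropriate pair of sides,
is an increasing function of its shear $d$. It differs from $d/\pi$ by a
bounded amount for $d\ge0$. So if $d_T(\geod(s),\geod(t))\le\frac12\log K$,
quasi-invariance of moduli gives
\begin{equation}\label{distortion}
d(t)\le K\bigl(d(s)^++C\bigr).
\end{equation}

\head{Earthquakes.}
Thurston's earthquake theorem \cite{Th} says that every
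orientation-preserving homeomorphism $h$ of $\partial\HH$ is the boundary
value of a left earthquake, and also of a right earthquake. An earthquake is
given by a geodesic lamination together with an isometry $E_F$ for each
stratum $F$, that is, each leaf or complementary region. The map $h$ agrees
with $E_F$ at the ideal points of $F$. For distinct strata,
$E_F^{-1}E_{F'}$ is trivial or is a translation whose axis weakly separates
$F$ from $F'$. As seen from $F$, these translations are all to the left, or
all to the right.

\begin{lemma}\label{earthquake}
Given a point $p$ and times $t_0,t_1$, there is a $\gamma$ with
$\dist_{g_{t_0}}(p,\gamma_{t_0})<1$ so that every quadrilateral with
diagonal $\gamma$ has $d(t_1)\le d(t_0)$.
\end{lemma}

\begin{proof}
Uniformize both metrics, and let $h$ be the resulting map of circles from
time $t_0$ to time $t_1$. Write $h$ as an earthquake, and let $F$ be the
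stratum containing $p$. The closure of $F$ is the convex hull of its ideal
points. So $p$ lies on a geodesic or in a triangle spanned by such points,
and some geodesic $\gamma$ joining two of them passes within
$\log\sqrt3$ of $p$. Normalize so that $\gamma=(0,\infty)$ and $E_F$ is the
identity.

An ideal point of another stratum $F'$ lies on an arc bounded by the axis of
$E_{F'}$, and this arc has neither $0$ nor $\infty$ in its interior. It is
moved within that arc, in a direction determined by the handedness of the
earthquake. Ideal points of strata are dense. So for one choice of
handedness, $h$ fixes $0$ and $\infty$ and $h(x)\le x$ for all real $x$.
For $\xi_-<0<\xi_+$ we get $|h(\xi_+)/h(\xi_-)|\le|\xi_+/\xi_-|$.
\end{proof}

\section{Bounded speed implies convex shears}\label{convex}

In this section we prove the following statement. Together with
Theorem~\ref{main}, it gives Theorem~\ref{shears}.

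\begin{theorem}\label{coarse}
Along a Weil-Petersson geodesic of speed $M$ on $[0,1]$, every shear
satisfies
$$|d(t)|\le(1-t)|d(0)|+t|d(1)|+CM.$$
\end{theorem}

Fix $\gamma$, and parametrize each $\gamma_t$ by arclength as $\gamma(s,t)$,
smoothly in both variables. Let $e_1=\partial_s\gamma$, let $e_2$ be the
unit normal, and write
$$\partial_t\gamma=-w\,e_1+n\,e_2,\qquad
\alpha=k(e_1,e_1),\qquad\beta=k(e_1,e_2).$$
Thus $a^2=\alpha^2+\beta^2$. By translating $s$ we arrange that
$w(0,t)=0$, and we remain free to choose the origin $s=0$ at one time. Every
point of $\gamma_t$ is a foot, so $|n|\le CM$ by (\ref{foot}). Regarding $f$
as a function of $(s,t)$, define
$$\Phi(s,t)=\int_0^sw(x,t)\,dx,\qquad V=f+\tfrac12n^2,\qquad
P=\Phi_t+\tfrac12w^2+V.$$

\begin{proposition}\label{potential}
We have $\Phi_{ss}=w_s=\alpha$, and
$$q:=P_{ss}=f+n^2+(n_s+\beta)^2\ge f.$$
Further, there is a function $\tilde w(s,t)$ with
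$$(\tilde w-w)^2\le f\qquad\text{and}\qquad\tfrac12\tilde w_s^{\,2}\le f.$$
\end{proposition}

\begin{proof}
We differentiate at a given time using the connection of the metric at that
time. The frame $e_1,e_2$ is parallel along $\gamma_t$, so
$$\nabla_te_1=\nabla_s\partial_t\gamma=-w_se_1+n_se_2.$$
Differentiating $g_t(e_1,e_1)=1$ gives $w_s=\alpha$. The time derivative of
the connection is the totally symmetric tensor $\nabla k$. Hence the normal
part of the time derivative of $\nabla_se_1=0$ reads
\begin{equation}\label{jacobi}
n_{ss}-n+\beta_s=0.
\end{equation}

By (\ref{equation}) we have $\partial_tk=2a^2g-(\nabla^2f)_0$. Since
$\frac12\Delta f=f-a^2$, this gives
$(\partial_tk)(e_1,e_1)=a^2+f-f_{ss}$. Therefore
\begin{align*}
\alpha_t&=(\partial_tk)(e_1,e_1)+(\nabla_{\partial_t\gamma}k)(e_1,e_1)
+2k(\nabla_te_1,e_1)\\
&=(a^2+f-f_{ss})+(-w\alpha_s+n\beta_s)+(-2\alpha^2+2\beta n_s).
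\end{align*}
By (\ref{jacobi}), $V_{ss}=f_{ss}+n_s^2+n^2-n\beta_s$. Substituting both
expressions into $P_{ss}=\alpha_t+w\alpha_s+\alpha^2+V_{ss}$ gives the
formula for $q$.

For the last statement, fix $t$ and model the plane on the strip
$z=s+i\theta$, $|\theta|<\pi/2$, with metric $|dz|^2/\cos^2\theta$ and with
$\gamma_t$ as the real axis. Write $k=\re(\varphi\,dz^2)$, so that
$a=|\varphi|\cos^2\theta$. Using the Cauchy-Riemann equations, one computes
$$\bigl(1-\tfrac12\Delta\bigr)\bigl(\tfrac12\re\varphi\,\cos^2\theta\bigr)
=\re\varphi\,\cos^4\theta
-\partial_s\bigl(\im\varphi\,\cos^3\theta\sin\theta\bigr).$$
All these terms are bounded, and $D$ commutes with $\partial_s$. So with
$b=D(\im\varphi\,\cos^3\theta\sin\theta)$ we have
$$D(\re\varphi\,\cos^4\theta)=\tfrac12\re\varphi\,\cos^2\theta+b_s.$$
Taking $\varphi=1$ shows $D(\cos^4\theta)=\frac12\cos^2\theta$. Put
$\tilde w=w+2b$ on the real axis. For any real constant $\lambda$ we have
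there
$$0\le D\bigl(|\varphi-\lambda|^2\cos^4\theta\bigr)
=f-\lambda\tilde w_s+\tfrac12\lambda^2,$$
and optimizing in $\lambda$ gives $f\ge\frac12\tilde w_s^{\,2}$. Finally,
$|2b|\le Da\le\sqrt f$ by the Cauchy-Schwarz inequality.
\end{proof}

\head{The action.}
To a moving point $z(t)=\gamma(\sigma(t),t)$ we assign the Lagrangian and
action
$$L_\sigma=\tfrac12|z'|^2+f=\tfrac12(\sigma'-w)^2+V\ge0,\qquad
\calA(\sigma)=\int L_\sigma\,dt.$$
Functions of $(s,t)$ are evaluated here at $(\sigma(t),t)$. The definition
of $P$ gives the identity on which the rest of the paper depends:
\begin{equation}\label{identity}
L_\sigma=\tfrac12\sigma'^2+P(\sigma,t)-\frac{d}{dt}\Phi(\sigma,t).
\end{equation}
By Proposition~\ref{potential} we also have
\begin{equation}\label{drift}
(\sigma'-\tilde w)^2\le3L_\sigma.
\end{equation}
By (\ref{foot}) there is an absolute constant $A$ so that
\begin{equation}\label{slow}
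L_\sigma\le AM^2\qquad\text{when $z$ is the foot of an ideal point.}
\end{equation}

Since $P$ is convex in $s$, (\ref{identity}) shows that $\calA$ is uniformly
convex on paths with given endpoints. So for any path $\sigma$ on an
interval of length $\tau$, there is a minimizer $\sigma^*$ with the same
endpoints. It satisfies $(\sigma^*)''=P_s(\sigma^*,t)$ and
$$\calA(\sigma)\ge\calA(\sigma^*)+\tfrac12\int\bigl((\sigma-\sigma^*)'\bigr)^2dt.$$
As $\calA(\sigma^*)\ge0$, we conclude that
\begin{equation}\label{deviation}
\sup|\sigma-\sigma^*|\le\sqrt{\tau\,\calA(\sigma)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{coarse}]
Let $\sigma_\pm$ be the feet of the quadrilateral, so that
$d=\sigma_+-\sigma_-$. The difference $d_*=\sigma_+^*-\sigma_-^*$ satisfies
\begin{equation}\label{second}
d_*''=\int_{\sigma_-^*}^{\sigma_+^*}q\,ds,
\end{equation}
which has the sign of $d_*$ or vanishes. Hence $d_*^+$ and $|d_*|$ are
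convex. They agree with $d^+$ and $|d|$ at the endpoints, and
$|d-d_*|\le CM$ by (\ref{slow}) and (\ref{deviation}).
\end{proof}

\section{Bounded distance implies bounded speed}\label{speed}

The error in Theorem~\ref{coarse} is the quantity we wish to bound. The main
step in bounding it is the following.

\begin{theorem}\label{large}
If a Weil-Petersson geodesic on $[0,1]$ has speed $M$, and its endpoints are
at Teichm\"uller distance at most $\frac12\log K$, then $M\le C\sqrt K$.
\end{theorem}

We will rescale time so that the speed is $1$, which makes the error in
Theorem~\ref{coarse} linear in time. In \S\ref{persistence} we show that a
shear that once outgrows this error continues to grow quadratically. In
\S\S\ref{bound}--\ref{ignitionproof} we find such a shear and prove
Theorem~\ref{large}. In \S\ref{nearby} we treat $K$ close to $1$, which
completes the proof of Theorem~\ref{main}.

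\subsection{Persistence of growth}\label{persistence}

\begin{lemma}\label{growth}
Along a Weil-Petersson geodesic of speed at most $1$ on $[0,T]$, every shear
satisfies
$$d(t)\le C\Bigl(d(0)^++t+\frac{t^2}{T^2}\,d(T)^+\Bigr).$$
\end{lemma}

\begin{proof}
Fix $0<t<\tau\le T$ and $H\ge\tau$. Form the minimizers $\sigma_\pm^*$ for
the two feet on $[0,\tau]$, and let $d_*$ be their difference. Write
$$d_*'=\tilde w(\sigma_+^*)-\tilde w(\sigma_-^*)+\eta.$$
The minimizers have action at most $A\tau$, so
$\int_0^\tau|\eta|\le C\tau$ by (\ref{drift}). Where $d_*>0$,
(\ref{second}) and Proposition~\ref{potential} give
$$2d_*d_*''\ge d_*\int_{\sigma_-^*}^{\sigma_+^*}\tilde w_s^{\,2}\,ds
\ge(d_*'-\eta)^2\ge d_*'^2-2|\eta||d_*'|.$$
Let $u=\sqrt{d_*^++H}$. Where $d_*$ and $d_*'$ are positive, it follows that
$$u''\ge-\frac{|\eta|}{H}\,u'.$$
Since $d_*^+$ is convex, $u'$ stays positive once it is positive. After
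that it can decrease by a factor of at most $e^{C\tau/H}$. If
$u(t)>u(0)$, then $u'\ge(u(t)-u(0))/t$ at some time before $t$. So in all
cases
$$\frac{u(t)-u(0)}{t}\le e^{C\tau/H}\,\frac{(u(\tau)-u(0))^+}{\tau}.$$

Now put $v(t)=\frac1t\bigl(\sqrt{d(t)^+}-\sqrt{d(0)^+}\bigr)^+$. By
(\ref{deviation}), $\sqrt{d(t)^+}\le u(t)+C\sqrt\tau$. We also have
$u(0)\le\sqrt{d(0)^+}+\sqrt H$ and $u(\tau)-u(0)\le\tau v(\tau)$. Hence
$$v(t)\le e^{C\tau/H}v(\tau)+C\,\frac{\sqrt H}{t}.$$
Apply this to consecutive times $t_j=\min(2^jt,T)$, using
$H_j=2\cdot2^{3j/2}t$ for the step from $t_j$ to $t_{j+1}$. We have
$$\sum_j\frac{t_{j+1}}{H_j}\le\sum_j2^{-j/2},\qquad
\sum_j\frac{\sqrt{H_j}}{t_j}\le\sqrt{\frac2t}\,\sum_j2^{-j/4},$$
so $v(t)\le C(v(T)+t^{-1/2})$. Multiplying by $t$ and squaring gives the
lemma.
\end{proof}

\subsection{The bound on speed}\label{bound}

Suppose we have chosen a time $t_0$, a pair $\gamma$, and an origin on
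$\gamma_{t_0}$. For $R>0$, consider the quadrilateral with diagonal $\gamma$
whose feet satisfy $\sigma_\pm(t_0)=\pm R$. Let $d_R$ be its shear, so that
$d_R(t_0)=2R$. Let
$$W_R=\int_\R\Bigl(1-\frac{|s|}{R}\Bigr)^+\alpha(s,t_0)\,ds$$
be the mean rate of stretching of $\gamma_{t_0}$ at scale $R$. It changes
sign when time is reversed.

\begin{lemma}\label{ignition}
There is an absolute integer $N$ with the following property. Consider a
Weil-Petersson geodesic of speed at most $1$ on $[t_0,t_0+T]$, where
$T\ge2^N$. Suppose that, at time $t_0$, we have $a\ge\frac12$ at a point $p$
within distance $1$ of the origin of $\gamma_{t_0}$, and that
\begin{equation}\label{sign}
\sum_{j=1}^NW_{2^j}\ge0.
\end{equation}
Then $d_R(t_0+T)>2^{-N}T^2$ for some $R\in\{2,4,\dots,2^N\}$.
\end{lemma}

We prove the lemma in \S\ref{ignitionproof}, after deducing the theorem
from it.

\begin{proof}[Proof of Theorem~\ref{large}]
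Put $T_0=2^{N+1}$. We may assume that $M\ge2T_0$. Rescale so that the
geodesic has speed $1$ on $[0,M]$, and choose $p$ and $t_0$ with
$a(p,t_0)\ge\frac12$. Reversing time if necessary, we may assume that
$t_0\le M/2$. We will find a $\gamma$ that satisfies the hypotheses of
Lemma~\ref{ignition} on $[t_0,M]$, and for which
\begin{equation}\label{endbound}
d_R(M)\le CK\qquad\text{for }R\le2^N.
\end{equation}
The lemma then gives $2^{-N}(M/2)^2\le CK$, as required.

\head{Case 1:} {\em $t_0\ge T_0$.}
Choose $\gamma$ by Lemma~\ref{earthquake} with $t_1=0$, and put the origin
at the point nearest to $p$. Then $d_R(0)\le2R$ for every $R$, and
(\ref{endbound}) follows from (\ref{distortion}). If (\ref{sign}) failed, it
would hold for the reversed geodesic. Lemma~\ref{ignition}, applied
backward on $[0,t_0]$, would then give an $R\le2^N$ with
$$d_R(0)>2^{-N}T_0^2=2^{N+2}>2R.$$
So (\ref{sign}) holds.

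\head{Case 2:} {\em $t_0<T_0$.}
Now $d_T(\geod(t_0),\geod(M))\le T_0+\frac12\log K$, so (\ref{distortion})
gives (\ref{endbound}) for every $\gamma$. Consider the geodesics through
$p$, with origin at $p$. In a disk coordinate centered at $p$, the value of
$k$ on the unit radial vector is $\re(z^2\varphi(z))$ times a function of
$|z|$. It therefore has mean zero on every circle about $p$. So the sum in
(\ref{sign}) has mean zero over all directions, and is nonnegative for one
of them.
\end{proof}

\subsection{Proof of Lemma~\ref{ignition}}\label{ignitionproof}

Take $t_0=0$, and suppose that $d_R(T)\le2^{-N}T^2$ for every
$R\in\{2,\dots,2^N\}$. We will bound $N$. All constants in this subsection
are independent of $N$. By Lemma~\ref{growth},
\begin{equation}\label{linear}
d_R(t)\le C_1R\qquad\text{for }0\le t\le R.
\end{equation}

By (\ref{acceleration}), $a(p,t)\ge\frac14$ for $0\le t\le c$. The origin of
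$\gamma_t$ moves with bounded speed $|n|$, so (\ref{mean}) gives a constant
$c_0>0$ with
\begin{equation}\label{burst}
\int_0^1\!\int_{-1}^1q\,ds\,dt\ge c_0.
\end{equation}
The idea is that this initial gain makes $W_R$ positive a little later, at
many scales $R$. Each such scale produces a further definite gain, while
(\ref{linear}) bounds the total.

\head{A monotonicity formula.}
Fix $R$, and write $d=d_R=\sigma_+-\sigma_-$ and
$m=\frac12(\sigma_++\sigma_-)$. We consider only times before $d$ first
vanishes. Let $\psi=(\frac12d-|s-m|)^+$ be the tent function on
$[\sigma_-,\sigma_+]$, and put
$$I(t)=\Phi(\sigma_+,t)+\Phi(\sigma_-,t)-2\Phi(m,t)=\int\psi\alpha\,ds.$$
Thus $I(0)=RW_R$. Applying (\ref{identity}) to $\sigma_+$, $\sigma_-$ and
$m$ gives
$$I'=\int\psi q\,ds+\tfrac14d'^2+2L_m-L_{\sigma_+}-L_{\sigma_-}.$$
By (\ref{slow}), then,
\begin{equation}\label{virial}
I'\ge E-2A,\qquad\text{where}\quad
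E=\int\psi q\,ds+\tfrac14d'^2+\bigl(m'-w(m,t)\bigr)^2.
\end{equation}
By (\ref{mean}) we have $\alpha^2\le Cq$. Since $\int\psi\,ds=d^2/4$, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
I^2\le Cd^2\int\psi q\,ds.
\end{equation}

We claim that for a large enough $C_2$,
\begin{equation}\label{ceiling}
I(t)\le C_2R\qquad\text{for }t\le R/2.
\end{equation}
Indeed, while $t\le R$ and $I\ge C_2R$, the inequalities (\ref{linear}),
(\ref{virial}) and (\ref{cs}) give $I'\ge cI^2/R^2$, where $c$ does not
depend on $C_2$ once $C_2$ is large. Also $d$ cannot vanish, because
$|I|\le d^2/4$. So $I$ would blow up within time $R/(cC_2)<R/2$. This proves
the claim.

\head{Good scales.}
Call $R\in\{2,\dots,2^N\}$ {\em good} if $W_R\ge-c_0/4$. Every $W_R$ is at
most $C_2$ by (\ref{ceiling}). So (\ref{sign}) implies that at least $cN$
scales are good. For a good $R$, (\ref{virial}) and (\ref{ceiling}) give
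\begin{equation}\label{budget}
\int_0^tE\le C_3R\qquad\text{for }t\le R/2.
\end{equation}

Next we show that, for a small absolute $\epsilon>0$ and any good $R$,
\begin{equation}\label{tent}
|d-2R|\le R/4\quad\text{and}\quad|m|\le R/8
\qquad\text{for }t\le\epsilon R.
\end{equation}
As long as these inequalities hold, we have
\begin{equation}\label{plateau}
\psi\ge R/2\qquad\text{for }|s|\le R/4.
\end{equation}
Since $w(0,t)=0$, it follows that
$$w(m,t)^2=\Bigl(\int_0^m\alpha\,ds\Bigr)^2
\le CR\int_{-R/4}^{R/4}q\,ds\le C\int\psi q\,ds.$$
Thus $d'^2+m'^2\le CE$. By (\ref{budget}), $|d-2R|+|m|\le C\sqrt\epsilon\,R$
for $t\le\epsilon R$. For small $\epsilon$ this is strictly stronger than
(\ref{tent}), so (\ref{tent}) holds by continuity. In particular $d$ does
not vanish before time $\epsilon R$. We take $\epsilon\le\frac12$ small
enough that also $2A\epsilon\le c_0/8$.

Now let $R\ge2/\epsilon$ be good. For $1\le t\le\epsilon R$, we get from
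(\ref{burst}), (\ref{virial}) and (\ref{plateau}) that
$$I(t)\ge-\frac{c_0R}{4}+\frac{c_0R}{2}-2A\epsilon R\ge\frac{c_0R}{8}.$$
By (\ref{cs}), $\int\psi q\,ds\ge c$ at these times. The function $\psi$ is
at most $2R$ and is supported in $[-2R,2R]$. Hence
\begin{equation}\label{gain}
\int_{\epsilon R/2}^{\epsilon R}\int_{-2R}^{2R}q\,ds\,dt\ge c_1
\end{equation}
for an absolute $c_1>0$.

The rectangles in (\ref{gain}) have disjoint interiors for distinct $R$. Let
$R_*$ be the largest good scale. The rectangles with $R\le R_*/8$ lie in the
region $|s|\le R_*/4$, $t\le\epsilon R_*$. By (\ref{budget}) and
(\ref{plateau}) for $R_*$, the integral of $q$ over this region is at most
$2C_3$. So the number of good scales is at most
$2C_3/c_1+\log_2(2/\epsilon)+3$. Since there are at least $cN$ of them, $N$
is bounded by an absolute constant. Any larger $N$ satisfies the lemma.
\qed

\subsection{Nearby endpoints}\label{nearby}

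We first rule out geodesic loops. In infinite area this does not follow from
negative curvature.

\begin{lemma}\label{loops}
A Weil-Petersson geodesic with $\geod(0)=\geod(1)$ is constant.
\end{lemma}

\begin{proof}
Every shear has $d(0)=d(1)$. By Lemma~\ref{earthquake}, we may choose
$\gamma$ so that $d(\frac12)\ge d(0)$ for all quadrilaterals with diagonal
$\gamma$. Take feet with $\sigma_\pm(0)=\pm R$, and their minimizers
$\sigma_\pm^*$ on $[0,1]$. Since $|w|\le M|s|$, we have
$|\sigma_\pm'|\le M|\sigma_\pm|+CM$. So $\sigma_\pm$ tends to $\pm\infty$
uniformly in $t$ as $R\to\infty$, and by (\ref{deviation}) so does
$\sigma_\pm^*$. Integrating (\ref{second}) and using (\ref{deviation}), we
find
$$\frac12\int_0^1\min(t,1-t)\int_{\sigma_-^*}^{\sigma_+^*}q\,ds\,dt
=d(0)-d_*(\tfrac12)\le\sqrt{\calA(\sigma_+)}+\sqrt{\calA(\sigma_-)}.$$

The right side is bounded. So for almost every $t$ the function $f\le q$ is
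integrable along $\gamma_t$. Being Lipschitz, it tends to zero at both ends.
By (\ref{mean}), $a$ tends to zero on balls of any fixed radius about the
feet. By (\ref{foot}) and dominated convergence, $L_{\sigma_\pm}(t)\to0$ for
almost every $t$, and hence $\calA(\sigma_\pm)\to0$. The displayed
inequality now forces $q=0$. Thus $f$ vanishes along $\gamma_t$, and $a=0$
by (\ref{mean}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta=d_T(X,Y)$, and take $g_0$ to be the standard metric.
Theorem~\ref{large} gives $M\le Ce^\delta$. It remains to show that
$M\le C\delta$ when $\delta$ is small.

First, $M$ tends to zero with $\delta$, uniformly over all geodesics.
Otherwise there are geodesics with $\delta\to0$, each having $a\ge c$ at
some point and time. Move these points to $i$ by isometries. The speeds are
bounded by Theorem~\ref{large}, so Lemma~\ref{compact} gives a nonconstant
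limit whose boundary map is the identity. This contradicts
Lemma~\ref{loops}.

So we may assume that $M$ is small. Let $\mu_0$ be the harmonic Beltrami
differential $\dot\geod(0)$. By (\ref{acceleration}), we have
$\|\mu_0\|_\infty\ge M-CM^2$, and the Beltrami coefficient of $g_1$ is
$\mu_0+O(M^2)$ in $L^\infty$. Let $\mathcal S$ be the Bers embedding,
viewed as a holomorphic map on the unit ball of $L^\infty$. It depends only
on the Teichm\"uller class and satisfies
$\|\mathcal S(\mu)\|\le6\|\mu\|_\infty$. By the Ahlfors-Weill formula,
$\|\mathcal S(\mu_0)\|=2\|\mu_0\|_\infty$ \cite[Chs.~II, III, V]{Le}.
Therefore
$$6\tanh\delta\ge\|\mathcal S(\mu_0+O(M^2))\|\ge2M-CM^2\ge M.\qedhere$$
\end{proof}

\head{Sharpness.}
Since $d_T(X,Y)\le M$, the linear order at small distances is optimal. For
large distances, identify the Teichm\"uller space of the once-punctured
torus with $\HH$. The imaginary axis is a Weil-Petersson geodesic, as it is
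the fixed set of an isometry. At $iy$ the Teichm\"uller length element is
$dy/2y$. For $y\ge1$ the Weil-Petersson length element is comparable to
$y^{-3/2}dy$ \cite{Mas}. So for $K\ge2$ the segment from $iK$ to $i$ has
Weil-Petersson length comparable to $1$. Parametrized on $[0,1]$, its
initial velocity has Teichm\"uller norm comparable to
$\sqrt K=e^{d_T(iK,i)}$. The Teichm\"uller norm is at most
$\|\dot\geod(0)\|_\infty$.

\section{Geometric limits, existence and locality}\label{limits}

Because the constant in Theorem~\ref{main} does not depend on $S$, we can
take limits of geodesics as the topology changes. Recall that discrete
groups $\Gamma_n$ converge {\em geometrically} to $\Gamma$ if they converge
as closed subsets of $\mathrm{PSL}_2(\R)$ in the Chabauty topology. This
topology is metrizable. We need a standard approximation.

\begin{lemma}\label{approximation}
Every torsion-free Fuchsian group is a geometric limit of torsion-free
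cocompact Fuchsian groups.
\end{lemma}

\begin{proof}
The group is a limit of its finitely generated subgroups. By opening cusps,
each of these is a limit of convex cocompact groups. A convex cocompact
group lies in a torsion-free cocompact one: this is clear in the elementary
case, and otherwise one doubles the convex core if it has boundary. By
Scott's theorem \cite{Sc}, a finitely generated subgroup of a surface group
is the intersection of a decreasing sequence of subgroups of finite index.
These converge to it geometrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Take $X=\HH/\Gamma$ as the basepoint. Let $Y$ be represented by a
$\Gamma$-invariant coefficient $\mu$ of dilatation $K$. Choose cocompact
groups $\Gamma_n\to\Gamma$ by Lemma~\ref{approximation}. Let $\mu_n$ be the
$\Gamma_n$-invariant coefficient that agrees with $\mu$ on the Dirichlet
domain of $\Gamma_n$ centered at $i$. Its dilatation is at most $K$.

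We claim that $\mu_n\to\mu$ in $L^1_{\rm loc}$. Let $h\in\Gamma$, and take
$h_n\in\Gamma_n$ with $h_n\to h$. A compact subset of the interior of the
Dirichlet tile of $\Gamma$ about $h(i)$ lies, for large $n$, in the tile of
$\Gamma_n$ about $h_n(i)$. There $\mu_n=(h_n)_*\mu$, which converges in
$L^1$ to $h_*\mu=\mu$. The boundaries of the tiles have measure zero, so the
claim follows. Hence the normalized quasiconformal maps of $\mu_n$ converge
to that of $\mu$, together with their boundary values.

The surface $X_n=\HH/\Gamma_n$ is closed. By Wolpert's theorem \cite{Wol1},
it is joined to $[\mu_n]$ by a Weil-Petersson geodesic in $\Teich(X_n)$.
Lift this to a $\Gamma_n$-invariant horizontal family on $\HH$ starting at
the standard metric. By Theorem~\ref{main} its speed is at most
$C(\sqrt K-1)$, for every $n$. By Lemma~\ref{compact}, a subsequence
converges to a Weil-Petersson geodesic $g_t$ whose boundary map is that of
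$\mu$. Every element of $\Gamma$ is a limit of elements of $\Gamma_n$, so
$g_t$ is $\Gamma$-invariant. It descends to a geodesic from $X$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{locality}]
Suppose the statement fails for some $K$ and $\epsilon$. Take
counterexamples with $R\to\infty$, and lift them to $\HH$ so that $p=i$ and
$g_0$ is the standard metric. Their speeds are bounded in terms of $K$ by
Theorem~\ref{main}. Pass to a subsequence along which the geodesics converge
as in Lemma~\ref{compact}, the normalized $K$-quasiconformal maps converge,
and the constants $K_0$ and the offending times converge, say to $K_\infty$
and $t_\infty$. The limiting map is $K_\infty$-quasiconformal on all of
$\HH$, and it extends the boundary map of the limiting geodesic. But this
geodesic has
$$a(i,t_\infty)\ge C\bigl(\sqrt{K_\infty}-1\bigr)+\epsilon,$$
which contradicts Theorem~\ref{main} for $S=\HH$.
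\end{proof}

\end{document}
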